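\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\risk}{\mathfrak{R}}
\newcommand{\dmin}{\delta_{\min}}
\newcommand{\dmax}{\delta_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The oracle complexity of semiparametric estimation\\ with a black-box learner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partial linear model $Y=\beta_0T+\mu_0(X)+\varepsilon$, $T=\pi_0(X)+u$, when the hypothesis class used for the nuisance functions can be reached only by running its learner. The class has stochastic error $s$ and approximates $\mu_0$ and $\pi_0$ to within $a_\mu$ and $a_\pi$. We prove that the minimax error among estimators of $\beta_0$ that run the learner $K\ge4$ times is of order
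\[
\frac1{\sqrt n}+a_\mu a_\pi+s^2+\frac{(a_\mu+s)(a_\pi+s)}{\sqrt K}.
\]
The bounds match up to constants when $a_\mu\le(\log n)^{-1/2}$, and up to a factor $\sqrt{\log n}$ otherwise. The rate is the statistical limit plus the remainder of double machine learning (DML) divided by $\sqrt K$. Hence DML is optimal among estimators that fit the learner a bounded number of times. To reach the statistical limit, order $\sqrt n$ fits always suffice, and in the worst case that many are necessary.

The upper bound is attained by repeating ordinary least squares fits on pseudo-labels, with no adversarial training. The lower bound holds even if every call may exactly optimize an arbitrary criterion over the class. We prove the same trade-off for the average treatment effect and extend it to two learners.
\end{abstract}

\section{Introduction}

A black-box learner is a program that takes covariates and labels and returns a fitted function. Semiparametric estimators use such programs to handle nuisance functions, and each run may amount to training a large model. This leads to a basic question: {\it How accurately can the target parameter be estimated with a given number of runs of the learner?}

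Existing theory describes two extremes. Double machine learning (DML) \citep{dml} runs the learner a fixed number of times, and its error contains the product of the two nuisance errors. That product is unavoidable if the fitted functions and their error bounds are all that one knows \citep{bkw,js}. On the other hand, \citet{gycf} and \citet{gu} showed that the product can be improved when the hypothesis class itself is available, and \citet{gu} and \citet{hs} identified the resulting statistical limit. The improved estimators solve a minimax program whose inner problem ranges over all differences of two members of the class. To our knowledge, it was not known whether such a program can be replaced by runs of the learner, or how many runs this would take. We determine the entire curve between the two extremes.

\subsection{The partial linear model and the main message}

We observe $3n$ i.i.d.\ copies of $(X,T,Y)\in\mathbb R^d\times\mathbb R\times\mathbb R$ satisfying
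\begin{equation}\label{eq:plm}
Y=\beta_0T+\mu_0(X)+\varepsilon,\quad \E[\varepsilon\mid X,T]=0,\qquad T=\pi_0(X)+u,\quad\E[u\mid X]=0,
\end{equation}
and wish to estimate $\beta_0$. As in \citet{gu}, a hypothesis class $\G$ is described by three budgets: its $L_2$ approximation errors $a_\mu$ and $a_\pi$ for the two nuisance functions, and its stochastic error $s$. DML has error of order $n^{-1/2}+(a_\mu+s)(a_\pi+s)$. The TAME estimator of \citet{gu} attains
\[
R^\star=n^{-1/2}+a_\mu a_\pi+s^2,
\]
which is optimal when access to $\G$ is unrestricted.

Let $\risk_K$ be the minimax risk over estimators that may compute anything they like, but learn about $\G$ only through $K$ adaptively chosen calls to its least squares learner. Our main result is
\begin{equation}\label{eq:main}
\risk_K\ \asymp\ R^\star+\frac{(a_\mu+s)(a_\pi+s)}{\sqrt K}\qquad\text{for all }K\ge4,
\end{equation}
provided $a_\mu\le(\log n)^{-1/2}$. The budget $a_\pi$ may be of constant order.

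\subsection{New contributions}

\noindent\textbf{A sharp trade-off between calls and accuracy.} Equation \eqref{eq:main} has three consequences.
\begin{itemize}
\item[(a)] With a bounded number of calls, the DML rate is minimax. Changing the loss, adding a targeting or calibration step, or splitting the sample differently cannot improve it.
\item[(b)] The statistical limit $R^\star$ is attainable if and only if $K\gtrsim 1+\{s(a_\mu\vee a_\pi)/R^\star\}^2$. This number is always $O(\sqrt n)$, because $R^\star\ge2sn^{-1/4}$. It has order $\sqrt n$ when $a_\mu=0$, $a_\pi\asymp1$ and $s=n^{-1/4}$.
\item[(c)] If $a_\mu a_\pi+s^2\lesssim n^{-1/2}$, then root-$n$ estimation is possible if and only if $K\gtrsim n(a_\mu+s)^2(a_\pi+s)^2$.
\end{itemize}

\noindent\textbf{Optimal debiasing by least squares alone.} Section~\ref{sec:plm} gives an estimator that starts from arbitrary pilot estimates and corrects the DML weights by refitting the learner on pseudo-labels. Neither the class nor its training problem needs to be convex, and the fits need only be approximate.

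\medskip\noindent\textbf{A lower bound against every form of optimization.} The lower bound allows each call to minimize any criterion exactly, over $\G$ or over tuples from $\G$. It therefore covers likelihood losses, Riesz regression, constrained fits and the inner maximization of TAME. Its proof hides the true nuisance function among exchangeable groups of decoys.

\medskip\noindent\textbf{Extensions.} Section~\ref{sec:ext} proves \eqref{eq:main} for the average treatment effect. It also shows that the two-learner limit of \citet{hs} is approached at the same speed.

\subsection{Related works}

The closest results are listed in Table~\ref{tab}. We take from \citet{gycf} and \citet{gu} the three budgets, the offset moment condition that good debiasing weights should satisfy, and the division into two cases. The cross-sample moments in our second case are also due to \citet{gu}, who builds on \citet{bfz} and \citet{ws}. Balancing weights for convex classes are analyzed by \citet{hw}. For particular classes, such as smooth or sparse ones, DML can be improved by using their explicit form \citep{robins,zz}. Our lower bound does not apply to such methods.

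\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
\hline\hline
Reference & Access to $\G$ & Nuisance remainder\\ \hline
\citet{dml} & $O(1)$ fits & $(a_\mu+s)(a_\pi+s)$\\
\citet{gycf} & minimax program & $a_\mu+s^2$\\
\citet{gu} & minimax program & $a_\mu a_\pi+s^2$\\
This paper & $K$ fits & $a_\mu a_\pi+s^2+(a_\mu+s)(a_\pi+s)/\sqrt K$\\
\hline\hline
\end{tabular}
\caption{Remainders for one learner in the partial linear model. The term $n^{-1/2}$ is omitted.}\label{tab}
\end{table}

Our update rule is a relaxation method in the sense of \citet{agmon}. The argument that each violated moment lowers a squared distance is familiar from regularity lemmas and multiaccuracy boosting \citep{ttv,hkrr,ghkrs}. Multiaccuracy has been applied to treatment effects by \citet{kkz}, and \citet{oko} studies its calibrated version with an empirical risk oracle. What is new in our upper bound is that this iteration, run on the inference sample with a suitable label scale, yields the second-order error in \eqref{eq:main}.

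Random weak hypotheses underlie the lower bounds for boosting of \citet{freund}, \citet{kl} and \citet{lwy}, in which an adversary chooses which weak hypothesis to return. Our oracle is instead an exact optimizer, in the spirit of the lower bound of \citet{hk} for online learning. We also use the classical second moment method for mixtures \citep{is}. We are not aware of an earlier lower bound on the number of learner calls needed to estimate a semiparametric functional.

\medskip\noindent\textbf{Notations.} We fix a constant $B\ge4$. The constants $C,C_0,C_1$, and those hidden in $\lesssim$ and $\asymp$, depend only on $B$, and $n$ is assumed to exceed such a constant. We write $\|\cdot\|_2$ for the population $L_2$ norm, $\ip vw_m=m^{-1}\sum_{i\le m}v_iw_i$ and $\|v\|_m^2=\ip vv_m$. A function is identified with its vector of values on the sample. The symbols $P$ and $\Pn$ denote population and empirical averages. Function classes are pointwise separable and all procedures are measurable.

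\section{Optimal refitting for the partial linear model}\label{sec:plm}

Section~\ref{sec:setup} defines the problem. The estimator and its rationale follow in Sections~\ref{sec:method} and~\ref{sec:why}, and the two bounds in Sections~\ref{sec:ub} and~\ref{sec:lb}.

\subsection{Setup}\label{sec:setup}

\begin{condition}[Model]\label{c:model}
Model \eqref{eq:plm} holds with $|\beta_0|,\|\mu_0\|_\infty,\|\pi_0\|_\infty,|\varepsilon|,|u|\le B$ and $V:=\E u^2\ge1/B$.
\end{condition}

For a class $\F$ of functions of an observation $W$ and independent uniform signs $\epsilon_i$, let
\[
\mathsf R_n(r;\F)=\E\sup_{f\in\F,\ \|f\|_2\le r}\Big|\frac1n\sum_{i=1}^n\epsilon_if(W_i)\Big|.
\]

\begin{definition}[Stochastic error]
Let $\sqrt{\log n/n}\le s\le1$. A class $\G$ of functions of $X$ has \emph{stochastic error at most $s$} if its members are bounded by $B$ and $\mathsf R_n(r;\G-\G)\le Bsr$ for all $r\ge s$.
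\end{definition}

\begin{condition}[Budgets]\label{c:budget}
The class $\G$ has stochastic error at most $s$. It contains a function within $L_2$ distance $a_\mu$ of $\mu_0$ and one within $a_\pi$ of $\pi_0$, where $a_\mu,a_\pi\in[0,1]$.
\end{condition}

\begin{definition}[Learner]\label{d:learner}
A \emph{learner} for $\G$ is any algorithm, possibly randomized, that receives points $x_1,\dots,x_m$ and labels $z\in\mathbb R^m$ and returns $g'\in\G$ with
\[
\|z-g'\|_m^2\le\inf_{g\in\G}\|z-g\|_m^2+s^2.
\]
For the initial outcome fit, it may also fit a term $bT$ with $|b|\le B$, to the same tolerance.
\end{definition}

A \emph{$K$-call estimator} knows the data and the budgets, but not $\G$. It makes at most $K$ calls, each depending arbitrarily on the data, on its own randomness and on earlier answers. Define
\[
\risk_K=\inf_{K\text{-call }\hat\theta}\ \sup\ \E|\hat\theta-\beta_0|,
\]
where the supremum is over distributions and classes satisfying Conditions~\ref{c:model} and~\ref{c:budget}, and over learners.

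\subsection{The refitting estimator}\label{sec:method}

Split the sample into $\D_1$ (indices $1,\dots,n$), $\D_2$ (indices $n+1,\dots,2n$) and $\D_3$. The last part supplies pilot estimates, on which we condition. They may come from any method and need not belong to $\G$.

\begin{condition}[Pilots]\label{c:pilot}
The pilots $\hat\beta,\hat\mu,\hat\pi$ are bounded by $B$ and satisfy
\[
|\hat\beta-\beta_0|+\|\hat\mu-\mu_0\|_2\le\delta_\mu,\qquad\|\hat\pi-\pi_0\|_2\le\delta_\pi.
\]
Put $\dmin=\delta_\mu\wedge\delta_\pi$ and $\dmax=\delta_\mu\vee\delta_\pi$. Let $(f_0,\hat g)=(\mu_0,\hat\mu)$ if $\delta_\mu\le\delta_\pi$, and $(f_0,\hat g)=(\pi_0,\hat\pi)$ otherwise. The class $\G$ has stochastic error at most $s\le\dmin$ and contains a function $\bar g$ with $\|\bar g-f_0\|_2\le a\le\dmin$.
\end{condition}

Both cases use the following routine. Here $\Pi_\C$ is the Euclidean projection onto $\C$.

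\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textsc{Refit.} \emph{Input:} points $X_1,\dots,X_m$, the pilot $\hat g$, a closed convex set $\C\subset\mathbb R^m$, a starting vector $\tilde v$, a label scale $\tau\in(0,1]$, a threshold $\rho$ and a number of rounds $J$.

Set $v=\Pi_\C(\tilde v)$. Repeat the following at most $J$ times, and then return $v$.
\begin{enumerate}
\item For each $\omega\in\{-1,1\}$, call the learner on the labels $\hat g(X_i)+\omega\tau v_i$. Let $g_\omega$ be its answer and put
\[
h_\omega=g_\omega-\hat g,\qquad\Gamma_\omega=2\omega\tau\ip v{h_\omega}_m-\|h_\omega\|_m^2.
\]
\item Take the sign $\omega$ with the larger $\Gamma_\omega$. If $\Gamma_\omega\le4\rho^2$, stop and return $v$.
\item Otherwise replace $v$ by $\Pi_\C\big(v-\omega h_\omega/(2\tau)\big)$.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent\underline{\sc Case 1: $\delta_\mu\le\delta_\pi$.} Run \textsc{Refit} with $m=n$ and
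\[
\C=\{v\in[-6B^2,6B^2]^n:\ip vT_n=1\},\qquad\tilde v=\frac{T-\hat\pi}{\ip{T-\hat\pi}T_n\vee(2B)^{-1}}.
\]
Output $\hat\theta=\ip v{Y-\hat\mu}_n$. If $\C$ is empty, output $0$.

\medskip\noindent\underline{\sc Case 2: $\delta_\mu>\delta_\pi$.} Run \textsc{Refit} with $m=2n$ and
\[
\C=[-6B^2,6B^2]^n\times\{(-Y_{n+1},\dots,-Y_{2n})\}.
\]
The starting vector is the element of $\C$ with $\tilde v_i=\hat\mu(X_i)+\hat\beta\hat\pi(X_i)$ for $i\le n$. Output
\[
\hat\theta=\frac{\ip{Y-v}{T-\hat\pi}_n}{\|T-\hat\pi\|_n^2\vee(2B)^{-1}}.
\]
In either case, the starting vector gives a DML estimator.

\subsection{Rationale}\label{sec:why}

Consider Case 1. The ideal weights are $\bar v=u/\ip uT_n$, and the DML weights lie within $O(\delta_\pi)$ of them. For any $v\in\C$,
\[
\hat\theta-\beta_0=\ip v\varepsilon_n+\ip v{\mu_0-\bar g}_n+\ip v{\bar g-\hat\mu}_n.
\]
Suppose $v$ does not depend on the outcomes in $\D_1$ and stays within $O(\delta_\pi)$ of $\bar v$. Then the first two terms are $O(n^{-1/2}+a\delta_\pi)$. The DML analysis bounds the third by $\delta_\mu\delta_\pi$.

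Although $\bar g$ is unknown, the learner can test the third term. The number $\Gamma_\omega$ is the amount by which $g_\omega$ improves on $\hat\mu$ in fitting the labels $\hat\mu+\omega\tau v$. Take $\rho\asymp\delta_\mu$. If both improvements are $O(\rho^2)$, then $\bar g$ cannot improve on $\hat\mu$ by more than $O(\rho^2)$ either, and the third term is $O(\delta_\mu^2/\tau)$.

A larger improvement cannot be explained by the noise $\bar v$. It reveals a direction in which $v$ differs from $\bar v$, and the update lowers $\|v-\bar v\|_n^2$ by at least $\rho^2/\tau^2$. This squared distance starts at $O(\delta_\pi^2)$, so $J\asymp\tau^2\delta_\pi^2/\delta_\mu^2$ rounds suffice. Solving for $\tau$ turns $\delta_\mu^2/\tau$ into $\delta_\mu\delta_\pi/\sqrt J$.

\subsection{Upper bound and asymptotic normality}\label{sec:ub}

Let $\hat\varphi=\ip\varepsilon u_n/V$ be the usual linear term.

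\begin{theorem}[Oracle-type inequality]\label{t:ub}
Assume Conditions~\ref{c:model} and~\ref{c:pilot}. There is a constant $C_0\ge1$ such that, whenever $\rho\ge C_0s$, $\tau\in(0,1]$ and $J\ge(C_0\tau\dmax/\rho)^2$,
\begin{equation}\label{eq:rem}
\E|\hat\theta-\beta_0-\hat\varphi|\lesssim\mathsf{Rem}:=a\,\dmax+\frac{\dmin^2+\rho^2}\tau+\frac\dmax{\sqrt n}.
\end{equation}
In particular, for any $J\ge1$, the choice $\rho=C_0\dmin$ and $\tau=1\wedge(\sqrt J\,\dmin/\dmax)$ gives
\begin{equation}\label{eq:tuned}
\E|\hat\theta-\beta_0-\hat\varphi|\lesssim a\,\dmax+\dmin^2+\frac{\delta_\mu\delta_\pi}{\sqrt J}+\frac\dmax{\sqrt n}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:ub}
Assume Conditions~\ref{c:model} and~\ref{c:budget}, and let $K\ge4$. Obtain the pilots from two calls on $\D_3$, take $J=\lfloor K/2\rfloor-1$, and tune as in \eqref{eq:tuned} with $\delta_q=C_1(a_q+s)$ for $q\in\{\mu,\pi\}$ and a suitable constant $C_1$. This $K$-call estimator satisfies
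\[
\E|\hat\theta-\beta_0|\lesssim R^\star+\frac{(a_\mu+s)(a_\pi+s)}{\sqrt K}.
\]
If $a_\mu a_\pi+s^2=o(n^{-1/2})$, $a_\mu\vee a_\pi=o(1)$ and $n(a_\mu+s)^2(a_\pi+s)^2=o(K)$, then $\hat\theta-\beta_0=\hat\varphi+o_P(n^{-1/2})$.
\end{corollary}

\begin{remark}[What must be known]
With $\tau=1$, $\rho=C_0s$ and $J=n$, the estimator needs only $s$ and the choice of case. It attains $R^\star$, and with probability $1-O(1/n)$ it stops by itself after $O(\dmax^2/s^2)$ rounds. Also, the proof uses Definition~\ref{d:learner} only to compare each fit with the best approximations of the nuisance functions. A local optimizer is acceptable whenever its training loss is within $s^2$ of theirs.
\end{remark}

\subsection{Lower bound for arbitrary optimization}\label{sec:lb}

For the lower bound we give the estimator much more than a least squares learner.

\begin{definition}[Optimization oracle]\label{d:opt}
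Let $\G$ be finite. A query consists of an integer $k\ge1$ and a total order on $k$-tuples of functions. The oracle returns the least element of $\G^k$, and the query counts as $k$ calls.
\end{definition}

Exact minimization of any objective, with ties broken in a fixed way, is such a query. This includes the fits in Definition~\ref{d:learner}. The objective may use any covariate values and labels, real or synthetic. Maximizing over $\G-\G$ is a query with $k=2$.

\begin{theorem}\label{t:lb}
For every $K\ge1$ and every estimator that makes at most $K$ calls to the optimization oracle, there are a distribution and a class satisfying Conditions~\ref{c:model} and~\ref{c:budget} for which
\[
\E|\hat\theta-\beta_0|\gtrsim R^\star+\frac s{\sqrt K}\Big\{a_\pi+\big(a_\mu\wedge(\log n)^{-1/2}\big)\Big\}.
\]
One may take $\log|\G|\le2ns^2$ and $T,Y\in\{-1,1\}$, and may tell the estimator the distribution of $X$.
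\end{theorem}

Since $(a_\mu+s)(a_\pi+s)=a_\mu a_\pi+s^2+s(a_\mu+a_\pi)$, the two bounds combine as follows.

\begin{corollary}[Minimax risk with $K$ calls]
If $a_\mu\le(\log n)^{-1/2}$, then \eqref{eq:main} holds. For larger $a_\mu$ it holds up to a factor $\sqrt{\log n}$.
\end{corollary}

The term $sa_\pi/\sqrt K$ arises as follows. The class contains $\mu_0$, which has size $s$, together with $20K$ groups of decoys. Every decoy is as strongly correlated with the treatment as $\mu_0$ is. Each group is so large that some of its members fit the outcomes by chance as well as $\mu_0$ does. No criterion can then single out $\mu_0$, and each call uncovers at most one group. The treatment regression has norm at most $a_\pi$ and must accommodate $20K$ nearly orthogonal directions, so each direction has correlation of order $a_\pi/\sqrt K$ with $T$. The undetected confounding is $s$ times this correlation.

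\begin{remark}[The tolerance must be on the squared loss]
Suppose the learner guarantees only $\|z-g'\|_m\le\inf_{g\in\G}\|z-g\|_m+s$. All functions in our hard classes are bounded by $s/8$, so such a learner may always return $0$. Theorem~\ref{t:lb} with $K=1$ then applies no matter how often it is called.
\end{remark}

\section{Extensions}\label{sec:ext}

\subsection{Two learners}

Suppose that, for $q\in\{\mu,\pi\}$, a separate class $\G_q$ has approximation error $a_q$ and stochastic error $s_q$. Let $\risk_K^{(2)}$ be the minimax risk when the two learners share $K\ge4$ calls. We call the nuisance with the larger $a_q+s_q$ the harder one.

\begin{corollary}\label{cor:two}
Under Condition~\ref{c:model},
\[
\risk_K^{(2)}\lesssim\frac1{\sqrt n}+a_\mu a_\pi+\min\{a_\pi s_\mu+s_\pi^2,\ a_\mu s_\pi+s_\mu^2\}+\frac{(a_\mu+s_\mu)(a_\pi+s_\pi)}{\sqrt K}.
\]
The reverse inequality holds, even with optimization oracles, if $a_\mu\le(\log n)^{-1/2}$ and the harder nuisance $q$ has $a_q\ge s_q$.
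\end{corollary}

The first three terms are the statistical limit found by \citet{hs}. The requirement $a_q\ge s_q$ includes the balanced choice $a_q=s_q$ that \citet{gu} recommends for the harder nuisance. We do not prove that the last term is sharp when $a_q\ll s_q$.

\subsection{Average treatment effects}

Now let $T\in\{0,1\}$, $|Y|\le B$ and $\pi_0(x)=\mathbb P(T=1\mid X=x)\in[1/B,1-1/B]$. No partial linear structure is assumed. The average treatment effect is a difference of two parameters, one for each arm. For the treated arm the parameter is
\[
\theta_0=\E\mu_0(X),\qquad\mu_0(x)=\E[Y\mid X=x,T=1].
\]
For the control arm, replace $T$ by $1-T$. Truncate $\hat\pi$ to $[1/B,1-1/B]$.

\medskip\noindent\underline{\sc Case 1: $\delta_\mu\le\delta_\pi$.} Run \textsc{Refit} with $m=n$, $\C=\{v\in[-B,B]^n:v_i=1\text{ if }T_i=0\}$ and $\tilde v=1-T/\hat\pi$. Output $\hat\theta=\Pn[\hat\mu+(1-v)(Y-\hat\mu)]$, computed on $\D_1$.

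\medskip\noindent\underline{\sc Case 2: $\delta_\mu>\delta_\pi$.} Put $Z=TY/\hat\pi(X)^2$. Run \textsc{Refit} with $m=2n$, $\C=[-B^3,B^3]^n\times\{(-Z_{n+1},\dots,-Z_{2n})\}$ and the $\tilde v\in\C$ with $\tilde v_i=\hat\mu(X_i)/\hat\pi(X_i)$ for $i\le n$. Output $\hat\theta=\Pn[TY/\hat\pi-v(T-\hat\pi)]$, computed on $\D_1$.

\begin{theorem}\label{t:ate}
(a) Under Condition~\ref{c:pilot}, with $\hat\beta$ omitted, the conclusions of Theorem~\ref{t:ub} hold with $\theta_0$ in place of $\beta_0$ and with the efficient linear term $\hat\varphi=\Pn[\mu_0+T(Y-\mu_0)/\pi_0]-\theta_0$.

(b) Let $\G$ have stochastic error at most $s$, and let it approximate both outcome regressions to within $a_\mu$ and the propensity score to within $a_\pi$. If $a_\mu\vee a_\pi\le(\log n)^{-1/2}$ and $K\ge7$, then the $K$-call minimax risk for the average treatment effect has the order \eqref{eq:main}. The lower bound holds with optimization oracles.
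\end{theorem}

\section{Proofs of the upper bounds}

\subsection{The refitting routine}

\begin{lemma}\label{l:refit}
Let $\rho\ge s$. Suppose that $\bar v\in\C$ satisfies $\tau^2\|\tilde v-\bar v\|_m^2\le J\rho^2$ and
\begin{equation}\label{eq:offset}
|\ip{\bar v}f_m|\le\tfrac14\|f\|_m^2+\rho^2\qquad\text{for all }f\in\G-\hat g.
\end{equation}
Then \textsc{Refit} stops in step 2 after at most $\tau^2\|\tilde v-\bar v\|_m^2/\rho^2$ updates. Its output satisfies $\|v-\bar v\|_m\le\|\tilde v-\bar v\|_m$ and
\[
|\ip{v-\bar v}f_m|\le\frac{\|f\|_m^2+4\rho^2}\tau\qquad\text{for all }f\in\G-\hat g.
\]
\end{lemma}

\begin{proof}
Consider an update from $v$ to $v'$, and write $h=h_\omega$ and $\Gamma=\Gamma_\omega>4\rho^2$. Projection onto $\C$ does not increase the distance to $\bar v$. Using \eqref{eq:offset} and $\tau\le1$,
\begin{align*}
\tau^2\big(\|v-\bar v\|_m^2-\|v'-\bar v\|_m^2\big)&\ge\omega\tau\ip vh_m-\omega\tau\ip{\bar v}h_m-\tfrac14\|h\|_m^2\\
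&\ge\tfrac12(\Gamma+\|h\|_m^2)-\tfrac14\|h\|_m^2-\rho^2-\tfrac14\|h\|_m^2>\rho^2.
\end{align*}
So the distance to $\bar v$ decreases, the number of updates is bounded as claimed, and $J$ updates are impossible.

For $g=\hat g+f$, the loss on the labels $\hat g+\omega\tau v$ equals $\tau^2\|v\|_m^2-(2\omega\tau\ip vf_m-\|f\|_m^2)$. When the routine stops, Definition~\ref{d:learner} therefore gives
\[
2\omega\tau\ip vf_m-\|f\|_m^2\le\Gamma_\omega+s^2\le5\rho^2
\]
for both signs and all $f\in\G-\hat g$. Hence $|\ip vf_m|\le(\|f\|_m^2+5\rho^2)/(2\tau)$. Adding \eqref{eq:offset} finishes the proof.
\end{proof}

\subsection{Empirical process bounds}

The two lemmas in this subsection are standard.

\begin{lemma}\label{l:emp}
Let $s\ge\sqrt{\log n/n}$. Let the members of $\F$ and a function $\xi$ be bounded by $A$, and suppose $\mathsf R_n(r;\F)\le Asr$ for $r\ge s$. For each $\kappa>0$ there is $C'=C'(A,\kappa)$ such that, with probability at least $1-C'/n$, every $f\in\F$ satisfies
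\[
\|f\|_2^2\le2\|f\|_n^2+C's^2,\qquad\|f\|_n^2\le2\|f\|_2^2+C's^2,\qquad|(\Pn-P)(\xi f)|\le\kappa\|f\|_n^2+C's^2.
\]
\end{lemma}

\begin{proof}
Constants in this proof depend on $A$. For $r\ge s$, let $U_r$ be the supremum over $\|f\|_2\le r$ of either $|(\Pn-P)(\xi f)|$ or $|(\Pn-P)f^2|$. Symmetrization and the contraction principle \citep{lt} give $\E U_r\lesssim sr$. Talagrand's inequality \citep{bousquet} gives $U_r\lesssim\E U_r+r\sqrt{x/n}+x/n$ with probability at least $1-e^{-x}$. Take $x=2\log n\le2ns^2$, and take a union bound over $r=2^js$ for $0\le j\le\lceil\log_2(1+A/s)\rceil$. Both deviations are then $O(s\|f\|_2+s^2)$, uniformly in $f$. Young's inequality yields the three claims.
\end{proof}

The lemma applies to a single bounded function. It also applies to $\G-g^\circ$ for any fixed bounded $g^\circ$. To see this, fix one member of $\G-g^\circ$ of norm at most $r$, if there is one, and subtract it from the others. This gives
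\begin{equation}\label{eq:shift}
\mathsf R_n(r;\G-g^\circ)\le\mathsf R_n(2r;\G-\G)+r/\sqrt n\le(2B+1)sr\qquad(r\ge s).
\end{equation}

\begin{lemma}\label{l:pilot}
With probability $1-O(1/n)$, the pilots fitted by the learner on $\D_3$ satisfy the error bounds in Condition~\ref{c:pilot} with $\delta_q=C_1(a_q+s)$, for a constant $C_1\ge1$. The same holds in the setting of Theorem~\ref{t:ate} when $\hat\mu$ is fitted on the treated observations.
\end{lemma}

\begin{proof}
Each fit minimizes $\Pn(\xi-f)^2$ over a class $\F$, up to $s^2$, where $P(\xi f)=0$ for $f\in\F$. For the three fits, $(f,\xi)$ is respectively
\[
(g-\pi_0,\ u),\qquad\big((b-\beta_0)T+g-\mu_0,\ \varepsilon\big),\qquad\big(T(g-\mu_0),\ T(Y-\mu_0)\big).
\]
In the second, the identity $\|cT+h(X)\|_2^2=c^2V+\|c\pi_0+h\|_2^2$ shows that $\|f\|_2\asymp|b-\beta_0|+\|g-\mu_0\|_2$. In the third, $\|f\|_2\asymp\|g-\mu_0\|_2$ by overlap. So \eqref{eq:shift} and contraction give $\mathsf R_n(r;\F)\lesssim sr$ in each case.

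Let $\hat f$ correspond to the fit and $\bar f$ to the approximating function. Lemma~\ref{l:emp} with $\kappa=1/4$ gives $\frac12\|\hat f\|_n^2\le\frac32\|\bar f\|_n^2+Cs^2$. Its norm comparisons then give $\|\hat f\|_2\lesssim\|\bar f\|_2+s$.
\end{proof}

\subsection{A bound common to all cases}

In every case, the members of $\C$ agree in the coordinates $i>n$, if there are any.

\begin{lemma}\label{l:common}
Assume Condition~\ref{c:pilot}, and let $\rho,\tau,J$ be as in Theorem~\ref{t:ub}. Let $\mathcal H$ be a $\sigma$-field with respect to which $X_1,\dots,X_m$, $\C$, $\tilde v$, a vector $\bar v$ and the learner's randomness are measurable. Suppose that on an event $\mathcal E\in\mathcal H$,
\begin{equation}\label{eq:three}
\bar v\in\C,\qquad\|\tilde v-\bar v\|_m\le C_0\dmax,\qquad|\ip{\bar v}f_m|\le\tfrac14\|f\|_m^2+(C_0s)^2\quad\text{for all }f\in\G-\hat g.
\end{equation}
Let $\zeta_1,\dots,\zeta_n$ be bounded by $2B$, and independent and centered given $\mathcal H$. Then
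\[
\E\big[1_{\mathcal E}\,|\ip{v-\bar v}{\zeta+f_0-\hat g}_n|\big]\lesssim\mathsf{Rem}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:refit} applies on $\mathcal E$. The vector $v-\bar v$ is $\mathcal H$-measurable and vanishes in the coordinates $i>n$, so $\|v-\bar v\|_n\le\sqrt2C_0\dmax$ on $\mathcal E$. Split $\zeta+f_0-\hat g$ into $\zeta$, $f_0-\bar g$ and $\bar g-\hat g$.

The first part contributes $O(\dmax/\sqrt n)$, by its conditional variance. The second contributes $O(a\dmax)$, by Cauchy--Schwarz and $\E\|f_0-\bar g\|_n\le a$. By Lemma~\ref{l:refit}, the third contributes at most $2(\E\|\bar g-\hat g\|_m^2+4\rho^2)/\tau$, and $\E\|\bar g-\hat g\|_m^2\le4\dmin^2$.
\end{proof}

Our estimators and $\hat\varphi$ are bounded, and $1/n\le s^2\le\mathsf{Rem}$. We may therefore discard events of probability $O(1/n)$. Below, $\Delta=\pi_0-\hat\pi$, and $C_0$ is chosen large enough for \eqref{eq:three} to hold. The $\sigma$-field $\mathcal H$ always includes the learner's randomness.

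\subsection{Proof of Theorem~\ref{t:ub}}

\noindent{\sc Case 1.} Let $\mathcal H$ be generated by $(X_i,T_i)_{i\le n}$, and put $\bar D=\ip uT_n$. By Hoeffding's inequality and Lemma~\ref{l:emp} with $\kappa=1/(8B)$, there is an event $\mathcal E\in\mathcal H$ of probability $1-O(1/n)$ on which
\[
|\bar D-V|\lesssim\sqrt{\log n/n},\qquad\|\Delta\|_n\lesssim\delta_\pi,\qquad|\ip uf_n|\le\|f\|_n^2/(8B)+Cs^2\quad(f\in\G-\hat g).
\]
On $\mathcal E$ we have $\bar D\ge1/(2B)$. So $\bar v=u/\bar D$ lies in $\C$ and satisfies the last part of \eqref{eq:three}. The denominator of $\tilde v$ is at least $1/(2B)$ and differs from $\bar D$ by at most $|\ip\Delta T_n|\le2B\|\Delta\|_n$. Hence $\|\tilde v-\bar v\|_n\lesssim\delta_\pi$, and \eqref{eq:three} holds.

Since $\ip vT_n=1$,
\[
\hat\theta-\beta_0-\hat\varphi=\ip{v-\bar v}{\varepsilon+\mu_0-\hat\mu}_n+\frac{\ip u{\mu_0-\hat\mu}_n}{\bar D}+\Big(\frac1{\bar D}-\frac1V\Big)\ip u\varepsilon_n.
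\]
Lemma~\ref{l:common} with $\zeta=\varepsilon$ bounds the first term. On $\mathcal E$, the other two contribute $O(\delta_\mu/\sqrt n)$ and $O(s/\sqrt n)$ to the expectation. This proves \eqref{eq:rem}.

\medskip\noindent{\sc Case 2.} Let $\mathcal H$ be generated by $X_1,\dots,X_n$ and $\D_2$. Put $\ell_0=\mu_0+\beta_0\pi_0=\E[Y\mid X]$, and let $\bar v\in\C$ have $\bar v_i=\ell_0(X_i)$ for $i\le n$. Write $\Pn'$ for the average over $\D_2$. Since $P(Yf)=P(\ell_0f)$,
\begin{equation}\label{eq:cross}
2\ip{\bar v}f_{2n}=(\Pn-P)(\ell_0f)-(\Pn'-P)(Yf).
\end{equation}
Apply Lemma~\ref{l:emp} with $\kappa=1/4$ to both terms. Apply it also to the single function $\hat\mu+\hat\beta\hat\pi-\ell_0$, whose norm is $O(\delta_\mu)$. This gives \eqref{eq:three} on an event $\mathcal E\in\mathcal H$ of probability $1-O(1/n)$.

Let $\hat D=\|u+\Delta\|_n^2$. By Hoeffding's inequality, outside a further event of probability $O(1/n)$,
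\[
\big|\|u\|_n^2+2\ip u\Delta_n-V\big|\lesssim\sqrt{\log n/n}.
\]
Then $\hat D\ge1/(2B)$ and $|\hat D-V|\le Cs+\|\Delta\|_n^2$. On $\D_1$ we have $Y-v=\beta_0(u+\Delta)+\varepsilon-\beta_0\Delta-(v-\bar v)$. Therefore
\[
\hat D(\hat\theta-\beta_0)=\ip\varepsilon u_n+\ip{\varepsilon-\beta_0u}\Delta_n-\beta_0\|\Delta\|_n^2-\ip{v-\bar v}{u+\Delta}_n.
\]
The second and third terms have expected absolute values $O(\delta_\pi/\sqrt n)$ and $O(\delta_\pi^2)$. Lemma~\ref{l:common} with $\zeta=u$ bounds the fourth. Replacing $\ip\varepsilon u_n/\hat D$ by $\hat\varphi$ costs $O(s/\sqrt n+\delta_\pi^2)$ in expectation. This proves \eqref{eq:rem}.

Finally, the choice in \eqref{eq:tuned} meets the requirements on $\rho$ and $J$, and it gives $\dmin^2/\tau\le\dmin^2+\delta_\mu\delta_\pi/\sqrt J$. \qed

\subsection{The remaining upper bounds}

\begin{proof}[Proof of Corollary~\ref{cor:ub}]
By Lemma~\ref{l:pilot}, Condition~\ref{c:pilot} holds with $a=a_\mu\wedge a_\pi$ outside an event of probability $O(1/n)$. We have $a\dmax+\dmin^2\lesssim a_\mu a_\pi+s^2$, $J\ge K/5$ and $\E|\hat\varphi|\lesssim n^{-1/2}$. Both claims follow from \eqref{eq:tuned}.
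\end{proof}

\begin{proof}[Upper bound in Corollary~\ref{cor:two}]
Fit each pilot with its own learner, and use the class of the easier nuisance in \textsc{Refit}. Suppose this is $\mu$; the other case is symmetric. The quantity $a_\mu\delta_\pi+\delta_\mu^2$ in \eqref{eq:tuned} is $O(a_\mu a_\pi+a_\mu s_\pi+s_\mu^2)$. It is also $O(\delta_\mu\delta_\pi)$. The latter is $O(a_\mu a_\pi+a_\pi s_\mu)$ if $a_\pi\ge s_\pi$, and $O(s_\pi^2)$ otherwise.
\end{proof}

\begin{proof}[Upper bounds in Theorem~\ref{t:ate}]
Put $\varepsilon=T(Y-\mu_0)$ and $u=T-\pi_0$. Use the same $\sigma$-fields as before.

In Case 1, take $\bar v=1-T/\pi_0\in\C$. It is centered given $X$, and $|\tilde v-\bar v|\le B^2|\Delta|$. So Lemma~\ref{l:emp} gives \eqref{eq:three}. Because $1-v_i=0$ whenever $T_i=0$,
\[
\hat\theta-\theta_0-\hat\varphi=-\ip{v-\bar v}{\varepsilon+\mu_0-\hat\mu}_n-\ip{\bar v}{\mu_0-\hat\mu}_n.
\]
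Lemma~\ref{l:common} bounds the first term. The second has expected absolute value $O(\delta_\mu/\sqrt n)$.

In Case 2, take $\bar v\in\C$ with $\bar v_i=\E[Z\mid X_i]=(\pi_0\mu_0/\hat\pi^2)(X_i)$ for $i\le n$. Then $|\tilde v_i-\bar v_i|\lesssim(|\hat\mu-\mu_0|+|\Delta|)(X_i)$, and \eqref{eq:cross} holds with $Z$ and $\E[Z\mid X]$ in place of $Y$ and $\ell_0$. So \eqref{eq:three} holds again. From $TY/\hat\pi=\mu_0+\varepsilon/\hat\pi+(\mu_0/\hat\pi)(u+\Delta)$ we get
\[
\hat\theta-\theta_0-\hat\varphi=\ip\varepsilon{1/\hat\pi-1/\pi_0}_n-\ip{\mu_0\Delta/\hat\pi^2}{u+\Delta}_n-\ip{v-\bar v}{u+\Delta}_n.
\]
The first two terms contribute $O(\delta_\pi/\sqrt n+\delta_\pi^2)$, and Lemma~\ref{l:common} bounds the third. This proves (a).

For (b), use three calls for the pilots and $J=\lfloor(K-3)/4\rfloor$ rounds in each arm, and argue as for Corollary~\ref{cor:ub}. In Case 2 the control arm uses the class $1-\G$, whose learner is obtained by replacing the labels $z$ with $1-z$.
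\end{proof}

\section{Proofs of the lower bounds}

Let $X$ be uniform on a fixed set $\mathcal X$ of $N=200n^2$ points, and set all functions to zero elsewhere. A \emph{collision} is a repeated value among $X_1,\dots,X_{3n}$. Its probability is at most $9n^2/(2N)<0.025$. A \emph{sign} is a random variable with values $\pm1$. In all our instances $T$ and $Y$ are signs, so the noises are bounded by $2$. An \emph{instance} is a class together with a distribution, and it is \emph{admissible} if it satisfies Conditions~\ref{c:model} and~\ref{c:budget}.

\subsection{Three preliminary facts}

\noindent\textbf{Testing.} Consider two random instances, each admissible with probability at least $0.9$. Suppose that, when admissible, the first has $\beta_0=0$ and the second has $\beta_0=\beta^\star$. Let $Q_0$ and $Q_1$ be the laws of $\hat\theta$, averaged over the respective instances. If $\mathrm{TV}(Q_0,Q_1)\le0.2$, then
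\[
Q_0(|\hat\theta|\ge|\beta^\star|/2)+Q_1(|\hat\theta-\beta^\star|\ge|\beta^\star|/2)\ge0.8.
\]
Inadmissible instances contribute at most $0.2$ to this sum. Hence some admissible instance has risk at least $0.15|\beta^\star|$.

\medskip\noindent\textbf{Planting.} Draw $L$ independent variables from $\lambda$, and replace one at a uniformly chosen position by a draw from $\lambda'$. The likelihood ratio with respect to $\lambda^{\otimes L}$ is an average of $L$ independent copies of $d\lambda'/d\lambda$. So the total variation distance to $\lambda^{\otimes L}$ is at most
\begin{equation}\label{eq:plant}
\tfrac12\sqrt{\chi^2(\lambda'\|\lambda)/L}.
\end{equation}

\noindent\textbf{Complexity.} Suppose that $|\G|\le e^{2ns^2}$, and that each member of $\G$ is bounded by $B$ and lies within $s/8$ of a constant on $\mathcal X$. Then $\G$ has stochastic error at most $s$. Indeed, any $f\in\G-\G$ with $\|f\|_2\le r$, where $r\ge s$, is a constant of size at most $5r/4$ plus a function bounded by $s/4$. The maximal inequality for finite classes gives
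\begin{equation}\label{eq:finite}
\mathsf R_n(r;\G-\G)\le\frac{5r}{4\sqrt n}+\frac s4\sqrt{\frac{2\log(2|\G|^2)}n}\le2sr.
\end{equation}

\subsection{Hiding a function from the oracle}

For $K>n$, the term involving $K$ in Theorem~\ref{t:lb} is at most $2n^{-1/2}$. So assume $K\le n$, and set
\[
\sigma=s/8,\qquad M=20K,\qquad L=\lceil100e^{4n\sigma^2}\rceil.
\]
A \emph{seed} is a joint law of signs $(t,y,\psi_0,\dots,\psi_M,\phi)$, with full support, that has the following two properties.
\begin{itemize}
\item[(S1)] Given $(t,y)$, the variables $\psi_0,\dots,\psi_M$ are exchangeable.
\item[(S2)] $\E[\phi\mid t,y,\psi_{0:M}]=\psi_0/2+w$, where $|w|\le\sigma$ and $\E[w\mid\psi_{0:M}]=0$.
\end{itemize}
Draw an independent copy of the seed at every $x\in\mathcal X$. This defines random functions $t,y,\psi_j,\phi$ on $\mathcal X$. A \emph{noisy copy} of $\psi_j$ is a function whose values are conditionally independent signs with means $\psi_j(x)/2$. For $1\le j\le M$, let \emph{group $j$} consist of $L$ independent noisy copies $\phi_{j1},\dots,\phi_{jL}$ of $\psi_j$. Define two random instances.
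\begin{itemize}
\item[$\mathcal I_0$:] The class is $\G_0=\{0\}\cup\{\sigma\phi_{jl}:1\le j\le M,\ 1\le l\le L\}$. Given $X=x$, the pair $(T,Y)$ has the seed law of $(t,y)$ conditional on $\psi_{1:M}=\psi_{1:M}(x)$.
\item[$\mathcal I_1$:] The class is $\G_1=\G_0\cup\{\sigma\phi\}$. Given $X=x$, the pair $(T,Y)$ has the seed law of $(t,y)$ conditional on $\psi_{1:M}=\psi_{1:M}(x)$ and $\phi=\phi(x)$.
\end{itemize}
Neither instance depends on the sample. Since $ns^2\ge\log n$,
\[
4|\G_1|\le8400\,n\,e^{ns^2/16}\le e^{2ns^2}.
\]
By \eqref{eq:finite}, both classes have stochastic error at most $s$.

\begin{lemma}\label{l:hide}
For any seed and any estimator making at most $K$ calls to the optimization oracle, $\mathrm{TV}(Q_0,Q_1)\le0.15$.
\end{lemma}

\begin{proof}
\emph{Step 1: a common data set.} Draw the $X_i$ independently of all the functions, and let $D=(X_i,t(X_i),y(X_i))_{i\le3n}$. Suppose there is no collision. Given the $X_i$, the functions $\psi_{1:M}$ and the groups, the pairs $(t(X_i),y(X_i))$ are independent and have the laws prescribed by $\mathcal I_0$. If we also condition on $\phi$, they are independent and have the laws prescribed by $\mathcal I_1$.

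Thus, for $i=0,1$, the law $Q_i$ is within $0.025$ in total variation of the law of the output on data $D$ and class $\G_i$. It remains to show that these two runs, made with the same internal randomness, differ with probability at most $0.1$.

\emph{Step 2: a virtual group.} Let group $0$ consist of $\phi$, placed at a uniform position, and $L-1$ independent noisy copies of $\psi_0$. Let $\G_+$ consist of $0$ and all members of groups $0,\dots,M$ multiplied by $\sigma$. Then $\G_0\subset\G_1\subset\G_+$.

Run the estimator on data $D$ and class $\G_+$. Let $\mathcal A_j$ be the event that some returned function comes from group $j$ and from no other group. Outside $\mathcal A_0$, every answer has all its entries in $\G_0$. The least element of $\G_+^k$ is then also the least element of $\G_0^k$ and of $\G_1^k$. By induction over the queries, the runs on the three classes coincide outside $\mathcal A_0$.

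\emph{Step 3: group $0$ looks like the others.} Condition on $D$, on $\psi_{0:M}$, on groups $1,\dots,M$ and on the estimator's randomness. Let $\lambda$ be the law of a noisy copy of $\psi_0$, and let $\lambda'$ be the conditional law of $\phi$. Both are product measures.

By (S2), they agree at every point outside the sample. At each of the at most $3n$ sample points, their means are $\pm1/2$ and $\pm1/2+w$, so the $\chi^2$ divergence there is at most $4\sigma^2/3$. Hence $\chi^2(\lambda'\|\lambda)\le e^{4n\sigma^2}$. By \eqref{eq:plant}, replacing group $0$ with $L$ independent noisy copies of $\psi_0$ changes the probability of $\mathcal A_0$ by at most $0.05$.

\emph{Step 4: symmetry.} After this replacement, (S1) and independence across $x$ make the $M+1$ groups exchangeable given $D$ and the estimator's randomness. The set $\G_+$, and hence the run, is unchanged when the groups are permuted. So $\mathcal A_0,\dots,\mathcal A_M$ have equal probabilities. At most $K$ functions are returned, so at most $K$ of these events occur. Thus $\mathcal A_0$ has probability at most $K/(M+1)\le0.05$ after the replacement, and at most $0.1$ before it.
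\end{proof}

\subsection{Proof of Theorem~\ref{t:lb}}

It suffices to prove the bound for each term separately. Write $\Psi=\sum_{j=1}^M\psi_j$.

\medskip\noindent\textbf{The term $sa_\pi/\sqrt K$.} Assume $a_\pi>0$ and let $\eta=a_\pi/(100\sqrt M)$. Let $t$ and $y$ be independent uniform signs. Given them, let $\psi_0,\dots,\psi_M$ be i.i.d.\ with mean $2\eta t$. Define $\phi$ by (S2) with $w=\sigma(1-\eta^2)y$. This is a seed, because $y$ is independent of $\psi_{0:M}$.

In $\mathcal I_0$, the outcome is independent of $(X,T)$, so $\beta_0=0$ and $\mu_0=0$. For $\mathcal I_1$, note that $\phi$ has mean $\eta t+\sigma(1-\eta^2)y$ given $(t,y,\psi_{1:M})$. Bayes' rule gives
\[
\E[y\mid t,\psi_{1:M},\phi]=\frac{\sigma(1-\eta^2)\phi}{1+\eta t\phi}=\sigma\phi-\sigma\eta t.
\]
So $\mathcal I_1$ is a partial linear model with $\mu_0=\sigma\phi\in\G_1$ and $\beta^\star=-\sigma\eta$.

Again by Bayes' rule, the treatment regression in $\mathcal I_1$ is
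\[
\pi_0=\tanh\{\operatorname{artanh}(2\eta)\Psi+\operatorname{artanh}(\eta)\phi\},
\]
and in $\mathcal I_0$ it is the same without the term in $\phi$. In both, $|\pi_0|\le3\eta(|\Psi|+1)$. Since $\E\Psi^2\le M+4\eta^2M^2\le2M$, we get $\E\|\pi_0\|_2^2\le54\eta^2M\le0.0054\,a_\pi^2$.

By Markov's inequality, $\|\pi_0\|_2^2\le a_\pi^2/2$ with probability at least $0.98$. On this event $0$ approximates $\pi_0$ to within $a_\pi$, and $V=1-\|\pi_0\|_2^2\ge1/2$, so the instance is admissible. Lemma~\ref{l:hide} and the testing bound give risk at least $0.15\,\sigma\eta\asymp sa_\pi/\sqrt K$.

\medskip\noindent\textbf{The term involving $a_\mu$.} Let $a'=a_\mu\wedge(\log n)^{-1/2}$, assume $a'>0$, and let $\eta=a'/(100\sqrt M)$. Let $t,\psi_0,\dots,\psi_M$ be independent uniform signs. Given them, let $y$ have mean $2\eta\sum_{j=0}^M\psi_j$, truncated to $[-1/2,1/2]$. Define $\phi$ by (S2) with $w=\sigma t$. This is a seed.

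Put $S=2\eta\Psi$. By Hoeffding's inequality,
\[
\mathbb P\Big(\max_x|S(x)|>\tfrac14\Big)\le2N\exp\Big(-\frac1{128\eta^2M}\Big)\le2Nn^{-78}.
\]
Where $|S|\le1/4$, the truncation is inactive for both values of $\psi_0$. With $\eta'=\eta/(1-\sigma^2)$, eight times the probability of $(t,y,\phi)$ given $\psi_{1:M}$ is then
\begin{align*}
\E_{\psi_0}\big[(1+yS+2\eta y\psi_0)(1+\tfrac12\phi\psi_0+\sigma t\phi)\big]&=(1+yS)(1+\sigma t\phi)+\eta y\phi\\
&=(1+\sigma t\phi)\{1+y(S+\eta'\phi-\sigma\eta't)\}.
\end{align*}
The last equality uses $(1+\sigma t\phi)(\phi-\sigma t)=(1-\sigma^2)\phi$.

So $\mathcal I_1$ is a partial linear model with $\pi_0=\sigma\phi\in\G_1$, $\mu_0=S+\eta'\phi$ and $\beta^\star=-\sigma\eta'$. Summing over $\phi$ shows that $\mathcal I_0$ has $\pi_0=0$, $\mu_0=S$ and $\beta_0=0$. Moreover,
\[
\E\||S|+\eta'\|_2^2\le16\eta^2M\le0.0016\,a_\mu^2.
\]
Each instance is therefore admissible with probability at least $0.98$. Lemma~\ref{l:hide} gives risk $\gtrsim sa'/\sqrt K$.

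\medskip\noindent\textbf{The terms in $R^\star$.} These bounds are known \citep{gu,hs}, and they hold even if the class is revealed to the estimator. We include short proofs within the present model. In each, the null distribution makes $T$ and $Y$ independent uniform signs that are independent of $X$.

For $n^{-1/2}$, take $\G=\{0\}$ and the alternative with $T$ uniform and $\E[Y\mid X,T]=T/(10\sqrt n)$. The $\chi^2$ divergence for $3n$ observations is at most $e^{0.03}-1$, so the testing bound applies.

For the other two terms, let $\phi$ be a uniformly random sign function and let $\alpha,\eta\in[0,1/4]$. Give $(T,Y)$ the following probabilities at $x$:
\[
\tfrac14\{1+\eta t\phi(x)\}\{1+y\alpha(\phi(x)-\eta t)\}=\tfrac14\big\{1+\phi(x)\big(\eta t+\alpha(1-\eta^2)y\big)\big\}.
\]
This is a partial linear model with $\pi_0=\eta\phi$, $\mu_0=\alpha\phi$ and $\beta^\star=-\alpha\eta$. In the absence of collisions, its average over $\phi$ is the null distribution. Taking $\G=\{0\}$, $\alpha=a_\mu/4$ and $\eta=a_\pi/4$ gives the term $a_\mu a_\pi$.

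For $s^2$, take $\alpha=\eta=\sigma$ and $L'=\lceil100e^{12n\sigma^2}\rceil$. Under both hypotheses let $\G=\{0,\sigma\phi_1,\dots,\sigma\phi_{L'}\}$, where the $\phi_l$ are independent uniformly random sign functions. Then $4|\G|\le e^{2ns^2}$. Under the alternative, let $\phi$ be a uniformly chosen $\phi_l$, so that both nuisance functions lie in $\G$.

Given data without collisions, $\phi$ has independent values, with means at most $2\sigma$ in size on the sample and $0$ elsewhere. Its $\chi^2$ divergence from the uniform law is at most $e^{12n\sigma^2}$. By \eqref{eq:plant}, the two joint laws of the class and the data are within $0.075$ in total variation. This gives the term $s^2$. \qed

\subsection{The remaining lower bounds}

\begin{proof}[Lower bound in Corollary~\ref{cor:two}]
Use the subscript $1$ for the easier nuisance and $2$ for the harder one. Since $a_2\ge s_2$, the upper bound is $O(n^{-1/2}+a_1a_2+s_1^2+s_1a_2/\sqrt K)$. Give the harder nuisance the class $\{0\}$, whose oracle carries no information. Give the easier nuisance the classes constructed above, with $s=s_1$.

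The construction in which the easier nuisance lies in the class gives $s_1a_2/\sqrt K$. Those for $n^{-1/2}$ and $a_1a_2$ are unchanged. In the construction for $s_1^2$, the harder nuisance has norm $s_1/8\le(a_2+s_2)/8\le a_2$, so it remains admissible.
\end{proof}

\begin{proof}[Lower bound in Theorem~\ref{t:ate}]
Take any of the pairs of instances above and recode the treatment as $(T+1)/2$. The outcome regressions become $\mu_0\pm\beta_0$, the propensity score becomes $(1+\pi_0)/2$, and the average treatment effect is $2\beta_0$. Replace each class $\G$ by
\[
\G'=\{g,\ g+\beta^\star,\ g-\beta^\star,\ (1+g)/2:\ g\in\G\}.
\]
This class meets the approximation budgets, and by \eqref{eq:finite} it has stochastic error at most $s$.

The number $\beta^\star$ is not random. A query to $\G'$ can therefore be answered by a query to $\G$ of the same cost: rank each tuple by the best of its $4^k$ transforms. So the bounds on total variation carry over.

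It remains to check overlap, for which $|\pi_0|\le1/2$ suffices because $B\ge4$. This is immediate except in the construction for $sa_\pi/\sqrt K$. There, $\Psi$ is a sum of $M$ independent signs with total mean $2\eta Mt$ given $t$. Since $a_\pi\le(\log n)^{-1/2}$, Hoeffding's inequality gives
\[
|\Psi(x)|\le2\eta M+\frac1{8\eta}\qquad\text{for all }x\in\mathcal X,
\]
with probability at least $1-2Nn^{-78}$. On this event $|\pi_0|\le6\eta^2M+3/8+3\eta\le1/2$. Each instance remains admissible with probability above $0.9$, and the testing bound completes the proof.
\end{proof}

\end{document}
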